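\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Vp}{V^{*}_{pub}}
\newcommand{\one}{\mathbf{1}}

\title{Why Are Public Signals Enough?\\ An Elementary Proof for Persuasion in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{zhang} shows that a risk-neutral or risk-loving sender does at least as well by broadcasting as by seeding a large random network, provided that believers are weakly more connected than sceptics. The network may exhibit homophily. This paper gives a short, self-contained proof under the same hypotheses. A linear bound on the sender's payoff reduces the problem to one receiver at a time. An exact identity and a union bound then control all choices of seeds at once. No giant component theorem, branching process or local limit is needed, and the subnetwork of believers is never analysed.

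\medskip\noindent
\emph{Keywords:} Bayesian persuasion, public signals, random networks, seeding
\end{abstract}

A campaign can address everybody at once, or it can hand its message to a few people and rely on word of mouth. The second option looks attractive when the audience is divided. Think of a publisher with a new book. Fans will buy it unless they are discouraged, while other readers need a good review first. The publisher would like reviews to circulate among the doubters and bypass the fans. Can a clever choice of first readers make this pay?

The main result of \citet[Proposition 2]{zhang} says that it cannot, if the sender's payoff is convex and the fans (believers) are at least as well connected as the doubters (sceptics). The original proof is the only one I know of. It imports the phase transition theory of \citet{bjr} and builds thirteen lemmas on top of it. These approximate the network by a branching process and describe two giant components, one in the whole network and one among believers. Payoffs are then compared through a case analysis over degrees.

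I prove the same result in three steps. First, a convex payoff lies below a linear function of the two groups' actions which is exact at every outcome of a public signal. Only each receiver's own probability of acting then matters. Second, that probability is bounded in terms of one statistic, her chance of seeing a signal that persuades everybody. The same increasing function of this statistic enters with a plus sign for sceptics and a minus sign for believers. Third, such a signal reaches a union of few components, and no such union favours sceptics. The last step is proved directly from the independence of links, without asking whether any component is large.

Section \ref{sec:lit} discusses earlier work and Section \ref{sec:model} recalls the model. Section \ref{sec:analysis} describes how signals spread, Section \ref{sec:results} states the result, and Section \ref{sec:ext} notes what else the argument covers. Complete proofs follow the conclusion.

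\section{Literature Review}\label{sec:lit}

The model and the result belong to \citet{zhang}, and so do three ideas that I keep. Non-empty signals are interpreted as if they were public (Lemma 1 there). A public signal can imitate what one receiver observes, with two cases according to how sceptics respond to silence (Lemma 8 there). The two types can be compared using convexity of a generating function (Lemma 6 there). I prove the versions I need from scratch. The simplification comes from the linear bound, the separation of the two types in Lemma \ref{lem:broadcast}, and the direct proof of Lemma \ref{lem:reach}.

The wider literature starts from \citet{kg}. \citet{es} and \citet{ktz} study other models in which receivers learn from their neighbours. \citet{ab} study private persuasion without communication and connect the optimality of public signals to the core of a cooperative game. My linear bound is a two-player instance of the fact that marginal contribution vectors of a convex game lie in its core \citep{shapley}.

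The probabilistic tools are also borrowed. Identity \eqref{eq:wald} is a form of the Wald identity for epidemics \citep{ball,pl}. \citet{rath} uses a closely related formula to give elementary proofs about component sizes. Showing that an outbreak approximately solves a fixed point equation is standard in epidemic theory, see e.g.\ \citet{neal}. The degree formula in Lemma \ref{lem:reach} is familiar for the complement of a giant component \citep{mr,hofstad}. The tail bounds are those of \citet{azuma} and, up to constants, \citet{glss}. I obtain the latter from the inequality of \citet{finner}. Combining these tools gives error probabilities small enough to cover every seed set.

\section{Model}\label{sec:model}

\subsection{Agents and Network}

There is a state $\omega\in\{0,1\}$, a sender with prior $\mu_s$, and $n$ receivers. Receiver $i$ has type $t_i\in\{h,l\}$ and prior $\mu_{t_i}$, where $\mu_h(1)>1/2>\mu_l(1)$. Type $h$ receivers are \emph{believers} and type $l$ receivers are \emph{sceptics}. A receiver takes action 1 if her posterior on state 1 is at least $1/2$, and action 0 otherwise. The sender gets $v(x)$ when a fraction $x$ take action 1. The function $v$ is continuous and weakly increasing on $[0,1]$, with $v(0)=0$.

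Types may be fixed in advance or drawn independently. In either case the share of type $t$ tends to $\gamma_t\in(0,1)$. Each receiver independently draws a connectedness $\lambda_i\ge0$ from a finitely supported distribution $f_{t_i}$. The mean of $f_t$ is $E_t(\lambda)$, and the two means are not both zero. Given these draws, distinct receivers $i$ and $j$ are linked independently with probability $\min\{p_{ij},1\}$, where
\[
p_{ij}=\lambda_i\lambda_j/n\ \text{ if }t_i=t_j,\qquad
p_{ij}=q\lambda_i\lambda_j/n\ \text{ if }t_i\ne t_j,
\]
and $q\in(0,1]$. The number $p_{ii}$ is defined by the same formula, although there are no loops. All of this is independent of the state. Let $\Lambda$ be the largest possible value of $\lambda^2$. I take $n\ge2\Lambda$, so that $p_{ij}\le\Lambda/n\le1/2$.

Write $d_i$ for the degree of $i$, $t'$ for the type other than $t$, and $\Po(d;m)=e^{-m}m^d/d!$, with $0^0=1$. Define
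\[
D_t=\gamma_tE_t(\lambda)+q\gamma_{t'}E_{t'}(\lambda),\qquad
q_t=\frac{\gamma_tE_t(\lambda)}{D_t},\qquad
p^t_d=\sum_\lambda f_t(\lambda)\Po(d;\lambda D_t).
\]
Here $\{p^t_d\}_d$ is the limiting degree distribution of type $t$, and $q_t$ is the limiting share of its neighbours who have the same type.

\subsection{Network signals}

The sender commits to a signal structure $\pi(\cdot|\omega)$ on a finite set $S\cup\{\emptyset\}$ and to a seeding rule. When $s\in S$ is drawn, the rule selects at most $n^\alpha$ seeds as a function of $s$ and the realised network, where $\alpha<1$. Seeds observe $s$. Whoever observes $s$ and takes action 1 passes it to all her neighbours. Those who are never reached observe $\emptyset$, as does everyone when $\emptyset$ is drawn.

In equilibrium each receiver applies Bayes' rule to her own type, degree and observation, given the strategies of the sender and the other receivers. Let $V^*_{net}(n)$ be the supremum of the sender's expected equilibrium payoff.

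\subsection{Public signals}

The sender commits to a signal structure on $S\cup\{\emptyset\}$, and everyone observes its realisation. Let $\Vp$ be the limit of her optimal payoff as $n\to\infty$.

Suppose that a public structure makes type $t$ take action 1 with probability $P_t$. This probability, like all those below, is computed under the sender's prior. Believers take action 1 whenever sceptics do, so the limiting payoff is $v(\gamma_h)(P_h-P_l)+v(1)P_l$. Every public structure therefore satisfies
\begin{equation}\label{eq:pub}
w_hP_h+w_lP_l\le\Vp,\qquad\text{where }w_h=v(\gamma_h)\ge0,\quad w_l=v(1)-v(\gamma_h)\ge0.
\end{equation}

\section{Analysis of Beliefs and the Network}\label{sec:analysis}

Say that $s\in S$ \emph{persuades} type $t$ if $\mu_t(1)\pi(s|1)\ge\mu_t(0)\pi(s|0)$. Call it \emph{good} if it persuades both types and \emph{bad} if it persuades neither. Any other $s\in S$ persuades believers only.

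\begin{lemma}\label{lem:signals}
In equilibrium, a receiver who observes $s\in S$ takes action 1 if and only if $s$ persuades her type. Hence a good signal reaches exactly the components that contain a seed, and a bad signal reaches only the seeds.
\end{lemma}

The reason is that the route a signal takes carries no further news about the state.

The next lemma describes who is left out by a union of few components. For a set $R$ of receivers, let
\begin{equation}\label{eq:xy}
x_t=\frac{\sum_{j\notin R,\ t_j=t}\lambda_j}{\sum_{j:\ t_j=t}\lambda_j},\qquad
y_t=q_tx_t+(1-q_t)x_{t'},
\end{equation}
with $x_t=1$ if the denominator vanishes. Intuitively, $y_t\in[0,1]$ is the chance that a fresh link from a type $t$ receiver would miss $R$. I write $o_p(a_n)$ for a term whose ratio to $a_n$ tends to zero in probability. The sets below may vary arbitrarily with $n$.

\begin{lemma}\label{lem:reach}
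Let $R$ be a union of at most $n^\alpha$ components, chosen in any way after the network is drawn. Fix $t$ and $d$. Let $I\subseteq\{1,\dots,n\}$ be non-random, let $\nu$ be the expected number of its members with type $t$, and let $I_\lambda=\{i\in I:t_i=t,\ \lambda_i=\lambda\}$. Then
\begin{align}
|I_\lambda\setminus R|&=\nu f_t(\lambda)\,e^{-\lambda D_t(1-y_t)}+o_p(n),\label{eq:out}\\
|\{i\in I\setminus R:t_i=t,\ d_i=d\}|&=\nu\,p^t_d\,y_t^{\,d}+o_p(n).\label{eq:deg}
\end{align}
\end{lemma}

In words, receivers escape $R$ as often as they would if each of their links missed it independently with probability $y_t$. The number $y_t$ is random and depends on the sender's choices. Its value will never be needed.

\section{Results}\label{sec:results}

\subsection{Homophily and connectedness}

The \emph{forward distribution} of type $t$ is $\tilde p^t_d=(d+1)p^t_{d+1}/\sum_kkp^t_k$. The following notion is from \citet{zhang}. I use first order stochastic dominance (FOSD) in the weak sense, so equal degree distributions are included.

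\begin{definition}
Believers are \emph{weakly more connected} than sceptics if $\{p^h_d\}_d$ FOSD $\{p^l_d\}_d$ and, when $q_h\ne1-q_l$, also $\{\tilde p^h_d\}_d$ FOSD $\{\tilde p^l_d\}_d$.
\end{definition}

Under this condition, no choice of seeds tilts a good signal towards sceptics.

\begin{lemma}\label{lem:compare}
Suppose that believers are weakly more connected than sceptics and $q_h\ge1-q_l>0$. For $R$ as in Lemma \ref{lem:reach}, we have $y_h\le y_l+o_p(1)$.
\end{lemma}

\begin{proposition}[Zhang, 2024, Proposition 2]\label{prop:main}
Suppose that believers are weakly more connected than sceptics and $q_h\ge1-q_l>0$. If $v$ is linear or convex, then
\[
\limsup_{n\to\infty}V^*_{net}(n)\le\Vp.
\]
\end{proposition}

The baseline network, with $f_h=f_l$ and $q=1$, has equal degree distributions and $q_t=\gamma_t$. Zhang's Proposition 1 is therefore a special case.

\subsection{Bounding the sender's payoff}

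Two inequalities connect Lemma \ref{lem:compare} to the proposition. The first is the only use of the convexity of $v$.

\begin{lemma}\label{lem:linear}
If $v$ is convex, then $v(\gamma_hz_h+\gamma_lz_l)\le w_hz_h+w_lz_l$ for all $z_h,z_l\in[0,1]$.
\end{lemma}

The weights are those in \eqref{eq:pub}. We can thus ignore the correlation between receivers' actions at no cost in the comparison with public signals.

Now fix a network strategy and an equilibrium. Conditional on $(t_i,d_i)$, let $A_i$ be the probability that $i$ takes action 1, $G_i$ the probability that she observes a good signal, and $B_i$ the probability that she is a seed. Define the weakly increasing function
\[
\Phi(g)=\max\{w_lg,\ \Vp-w_h\},\qquad g\in[0,1].
\]

\begin{lemma}\label{lem:broadcast}
If $i$ is a believer, then $w_hA_i\le\Vp-\Phi(G_i)$. If $i$ is a sceptic, then $w_lA_i\le\Phi(G_i)+w_hB_i$.
\end{lemma}

Apart from the seeds, $\Phi(g)$ bounds what the sender can earn from a sceptic with exposure $g$. The same exposure leaves her earnings from a believer at least $\Phi(g)$ short of $\Vp$. Network signals can therefore win only if $\Phi(G_i)$ is higher on average among sceptics. By Lemma \ref{lem:reach}, a typical receiver of type $t$ and degree $d$ has $G_i$ close to $1-E[y_t^d]$. Believers have both the smaller $y_t$ and the larger degrees, so their average is at least as high.

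\section{Extensions}\label{sec:ext}

\paragraph{Signals that persuade only believers:} The proof never examines where these signals go. They may be shared by any rule under which their reach, given the signal, is independent of the state.

\paragraph{Number of seeds:} The bound $n^\alpha$ ensures that seeds are a vanishing fraction of receivers and that there are $e^{o(n)}$ seed sets. Any bound that is $o(n)$ has both properties.

\paragraph{Forward distributions:} Their dominance enters only through the weaker inequality $F_h\le F_l$ between their generating functions, in the proof of Lemma \ref{lem:compare}.

\section{Conclusion}

Comparing public and network signals does not require knowing how far a signal travels. It is enough that signals which persuade everybody cannot be steered towards sceptics, and this follows from an equation that every seed set approximately satisfies. The other results of \citet{zhang}, on senders who prefer the network, are not reproved here.

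\appendix
\section{Appendix: Proofs}

The first subsection proves the results of Section \ref{sec:results}, and the second proves the two lemmas of Section \ref{sec:analysis}.

\subsection{Proof of main results}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
By \eqref{eq:xy}, $y_h-y_l=(q_h+q_l-1)(x_h-x_l)$, so we may assume $q_h>1-q_l>0$. Then $q_h,q_l>0$, so both means $E_t(\lambda)$ are positive and $q_h<1$. The generating functions
\[
F_t(y)=\sum_d\tilde p^t_d\,y^d=\sum_\lambda\frac{\lambda f_t(\lambda)}{E_t(\lambda)}\,e^{-\lambda D_t(1-y)}
\]
are convex with $F_t(1)=1$, and forward dominance gives $F_h\le F_l$ on $[0,1]$. Apply \eqref{eq:out} to the set of all receivers, multiply by $\lambda$ and sum over $\lambda$. This gives
\begin{equation}\label{eq:fix}
x_t=F_t(y_t)+o_p(1),\qquad t=h,l.
\end{equation}

Suppose that an exact solution $(x_h,x_l)\in[0,1]^2$ of $x_t=F_t(y_t)$ had $y_h>y_l$. Then $x_h>x_l$, and so $x_l\le y_l<y_h<x_h$. The convex function $F_l(y)-y$ is at most zero at $y_l$ and at $1$, hence also at $y_h$. This yields the contradiction
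\[
x_h=F_h(y_h)\le F_l(y_h)\le y_h<x_h .
\]
For each $\epsilon>0$, the continuous function $\max_t|x_t-F_t(y_t)|$ is therefore bounded away from zero on the compact set $\{(x_h,x_l)\in[0,1]^2:y_h\ge y_l+\epsilon\}$. By \eqref{eq:fix}, the probability of this set tends to zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
The left side is convex in $(z_h,z_l)$ and the right side is linear, so it suffices to check the corners of the square. Equality holds at $(0,0)$, $(1,0)$ and $(1,1)$. At $(0,1)$ we need $v(\gamma_l)+v(\gamma_h)\le v(1)$, which follows from $v(\gamma_t)\le\gamma_tv(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:broadcast}]
Fix a value of $(t_i,d_i)$ with positive probability. Let $\sigma(\cdot|\omega)$ be the distribution of $i$'s observation given this value and the state. Use $\sigma$ as a public signal structure, with action probabilities $P_h$ and $P_l$. Since $(t_i,d_i)$ is independent of the state, receivers of type $t_i$ respond to $\sigma$ exactly as $i$ does in the network. Thus $P_{t_i}=A_i$. Moreover, each $s\in S$ that occurs under $\sigma$ persuades the same types as under $\pi$, by \eqref{eq:prop} below.

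If $i$ is a believer, then $P_l\ge G_i$, and \eqref{eq:pub} gives $w_hA_i\le\Vp-w_lG_i$. Together with $w_hA_i\le w_h$, this is the first claim.

If $i$ is a sceptic who takes action 0 on observing $\emptyset$, then $A_i=G_i$ and the second claim holds. If she takes action 1 on observing $\emptyset$, then so do believers under $\sigma$. They take action 0 only after bad signals, which $i$ observes only as a seed. Hence $P_h\ge1-B_i$, and \eqref{eq:pub} gives $w_lA_i\le\Vp-w_h+w_hB_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For each $n$, take a strategy and an equilibrium with payoff within $1/n$ of $V^*_{net}(n)$. Write
\[
\langle X\rangle_t=\frac1{\gamma_tn}\sum_iE\big[X_i\one\{t_i=t\}\big]
\]
for the average of quantities $X_i$ over type $t$, so that $\langle1\rangle_t\to1$. Let $z_t$ be the fraction of type $t$ receivers who take action 1. The type shares converge and $v$ is uniformly continuous. Hence the payoff is $E[v(\gamma_hz_h+\gamma_lz_l)]+o(1)$, and $E[z_t]=\langle A\rangle_t+o(1)$. Also $\langle B\rangle_l\le n^{\alpha-1}/\gamma_l\to0$. Lemmas \ref{lem:linear} and \ref{lem:broadcast} now give
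\begin{equation}\label{eq:gap}
V^*_{net}(n)\le w_h\langle A\rangle_h+w_l\langle A\rangle_l+o(1)
\le\Vp+\langle\Phi(G)\rangle_l-\langle\Phi(G)\rangle_h+o(1).
\end{equation}

Let $R$ be the set of receivers who observe a good signal, which is empty if no good signal is drawn. By Lemma \ref{lem:signals} it is a union of at most $n^\alpha$ components. Put $g_t(d)=1-E[y_t^d]$. This may depend on $n$, and it is weakly increasing in $d$.

Fix $t$ and $d$. Let $m_i=\Pr(t_i=t,d_i=d)$, and let $G_i(t,d)$ be the value of $G_i$ on this event (zero if $m_i=0$). Take expectations in \eqref{eq:deg}, first for the empty union, which has $y_t=1$, and then for $R$. The errors are at most $n$ in size, so bounded convergence gives
\[
\sum_{i\in I}m_i=\nu p^t_d+o(n),\qquad
\sum_{i\in I}m_i\big(1-G_i(t,d)\big)=\nu p^t_d\big(1-g_t(d)\big)+o(n).
\]
Hence $\sum_{i\in I}m_i(G_i(t,d)-g_t(d))=o(n)$. Applying this to the non-random set $I=\{i:G_i(t,d)>g_t(d)\}$ and to its complement gives
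\[
\sum_im_i\,|G_i(t,d)-g_t(d)|=o(n).
\]
Since $\Phi$ is Lipschitz, degree $d$ contributes $p^t_d\Phi(g_t(d))+o(1)$ to $\langle\Phi(G)\rangle_t$. Since $\Phi$ is bounded and $\Pr(d_i>k)\le\Lambda/k$, we may sum over $d$:
\[
\langle\Phi(G)\rangle_t=\sum_dp^t_d\,\Phi(g_t(d))+o(1).
\]

Lemma \ref{lem:compare} gives $g_l(d)\le g_h(d)+o(1)$ for each $d$. Using this and then the dominance of degree distributions,
\[
\sum_dp^l_d\,\Phi(g_l(d))\le\sum_dp^l_d\,\Phi(g_h(d))+o(1)\le\sum_dp^h_d\,\Phi(g_h(d))+o(1).
\]
So the right side of \eqref{eq:gap} is at most $\Vp+o(1)$.
\end{proof}

\subsection{Proofs for the lemmas in Section \ref{sec:analysis}}

\begin{proof}[Proof of Lemma \ref{lem:signals}]
Fix all strategies. Once $s\in S$ is drawn, who observes it is determined by the receivers' characteristics and links, which are independent of the state and the signal. Therefore
\begin{equation}\label{eq:prop}
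\Pr(i\text{ observes }s\mid\omega,t_i,d_i)=r\,\pi(s|\omega)
\end{equation}
for a factor $r$ that does not depend on $\omega$. If the observation can occur, then $r>0$ and it cancels in Bayes' rule. So everyone who sees a good signal passes it on, and nobody passes on a bad one.
\end{proof}

Lemma \ref{lem:reach} needs two standard facts. The first is Poisson approximation \citep{lecam}: a sum of independent Bernoulli variables with means $p_j$ is within total variation distance $\sum_jp_j^2$ of the Poisson distribution with the same mean. The second is the following tail bound. Case (a) is due to \citet{azuma}, and for case (b) see \citet{finner} and \citet{glss}. I include the short proof.

\begin{lemma}\label{lem:tail}
Consider at most $n$ random variables $X_i\in[-1,1]$ with mean zero. Suppose that either
\begin{enumerate}
\item[(a)] $E\prod_{i\in J}X_i=0$ for every non-empty set $J$ of indices, or
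\item[(b)] they are functions of finitely many independent variables, each of which enters at most two of the $X_i$.
\end{enumerate}
Then $\Pr(|\sum_iX_i|>\epsilon n)\le2e^{-\epsilon^2n/4}$ for every $\epsilon>0$.
\end{lemma}

\begin{proof}
By Markov's inequality with $\theta=\pm\epsilon/2$, it suffices to show that $E\prod_ie^{\theta X_i}\le e^{n\theta^2}$. Recall that $e^{\theta X_i}\le\cosh\theta+X_i\sinh\theta$ and $\cosh\theta\le e^{\theta^2/2}$. In case (a), multiplying out gives the bound $(\cosh\theta)^n$.

In case (b), let $\phi_i=e^{\theta X_i}$ and let $E_\xi$ denote integration over one underlying variable $\xi$. Replace each factor containing $\xi$ by $(E_\xi\phi_i^2)^{1/2}$. This preserves every $E\phi_i^2$, and by Cauchy--Schwarz it does not lower $E\prod_i\phi_i$. Repeating for all variables gives $E\prod_i\phi_i\le\prod_i(E\phi_i^2)^{1/2}\le(\cosh2\theta)^{n/2}$.
\end{proof}

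\begin{proof}[Proof of Lemma \ref{lem:reach}]
Condition on all types and connectedness levels, and fix $\lambda$ and $\epsilon>0$. For $i\in I_\lambda$, the number $p_{ij}$ does not depend on $i$, so call it $p_j$. For a set $U$ of receivers let
\[
u(U)=\prod_{j\in U}(1-p_j)\in[e^{-2\Lambda},1],\qquad
b(U)=\Po\Big(d;\sum_{j\notin U}p_j\Big).
\]
First consider a \emph{fixed} set $Z$, and let $C$ be the union of the components that meet $Z$.

\emph{Step 1: how many receivers lie outside $C$.} For $i\in I_\lambda\setminus Z$, put $M_i=\one\{i\notin C\}/u(C)$. Given $J\subseteq I_\lambda\setminus Z$, let $C_J$ be the set connected to $Z$ once the receivers in $J$ are deleted. Then $C$ avoids $J$ exactly when no link joins $J$ to $C_J$, and in that case $C=C_J$. The set $C_J$ is independent of the links that touch $J$. Given $C_J$, this event therefore has probability $u(C_J)^{|J|}$, and so
\begin{equation}\label{eq:wald}
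E\prod_{i\in J}M_i=E\left[\frac{\one\{\text{no link joins $J$ to $C_J$}\}}{u(C_J)^{|J|}}\right]=1.
\end{equation}
Expanding the product gives $E\prod_{i\in J}(M_i-1)=(1-1)^{|J|}=0$ for non-empty $J$. Apply Lemma \ref{lem:tail}(a) to $X_i=e^{-2\Lambda}(M_i-1)$, and multiply the sum by $e^{2\Lambda}u(C)$. Except with probability $2e^{-\epsilon^2n/4}$,
\begin{equation}\label{eq:one}
\Big||I_\lambda\setminus C|-u(C)\,|I_\lambda\setminus Z|\Big|\le e^{2\Lambda}\epsilon n.
\end{equation}

\emph{Step 2: their degrees.} The event $C=U$ depends only on pairs with an end in $U$. Given $C$, the links outside $C$ are therefore still independent with their original probabilities, and a receiver outside $C$ has no other links. By Poisson approximation, each $i\in I_\lambda\setminus C$ has degree $d$ with conditional probability $b(C)+O(1/n)$, where the constant depends only on $\Lambda$. Each link affects two degrees, so Lemma \ref{lem:tail}(b) applies to the centred indicators of $d_i=d$. Except with probability $2e^{-\epsilon^2n/4}$,
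\begin{equation}\label{eq:two}
\Big||\{i\in I_\lambda\setminus C:d_i=d\}|-b(C)\,|I_\lambda\setminus C|\Big|\le\epsilon n+O(1).
\end{equation}

\emph{Step 3: all seed sets at once.} There are at most $(n+1)^{n^\alpha}=e^{o(n)}$ sets $Z$ of size at most $n^\alpha$. With probability tending to one, uniformly in the conditioning, \eqref{eq:one} and \eqref{eq:two} hold for all of them. One of these sets has $C=R$, however $R$ was chosen.

Now remove the conditioning. The law of large numbers gives $|I_\lambda|=\nu f_t(\lambda)+o_p(n)$, and $\frac1n\sum_{j:t_j=\tau}\lambda_j=\gamma_\tau E_\tau(\lambda)+o_p(1)$ for each type $\tau$. By \eqref{eq:xy},
\[
\sum_{j\notin R}p_j=\lambda D_ty_t+o_p(1),\qquad
\sum_{j\in R}p_j=\lambda D_t(1-y_t)+o_p(1).
\]
Since $p_j\le\Lambda/n$, it follows that $u(R)=e^{-\lambda D_t(1-y_t)}+o_p(1)$ and $b(R)=\Po(d;\lambda D_ty_t)+o_p(1)$. As $\epsilon$ is arbitrary and $|Z|=o(n)$, \eqref{eq:one} gives \eqref{eq:out}. Finally, substitute \eqref{eq:out} into \eqref{eq:two} and use
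\[
e^{-\lambda D_t(1-y_t)}\,\Po(d;\lambda D_ty_t)=\Po(d;\lambda D_t)\,y_t^{\,d}.
\]
Summing over the finitely many values of $\lambda$ gives \eqref{eq:deg}.
\end{proof}

\end{document}
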